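\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title[Binomial edge ideals of joins]{A short proof of the regularity formula for binomial edge ideals of joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_G$ denote the binomial edge ideal of a graph $G$. Saeedi Madani and Kiani computed the regularity of $J_G$, and of each of its initial ideals, when $G$ is the join of two graphs, and deduced a classification of the binomial edge ideals of regularity~$3$. We obtain their formula from one elementary exact sequence, applied twice. No primary decomposition is needed, and the same argument covers $J_G$ and all its initial ideals. We also give a short proof of the classification.
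\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $\KK$ be a field, let $G$ be a finite simple graph on $[n]=\{1,\ldots,n\}$, and put $S=\KK[x_1,\ldots,x_n,y_1,\ldots,y_n]$. Writing $f_{ij}=x_iy_j-x_jy_i$, the \emph{binomial edge ideal} of $G$ is
\[
J_G=(f_{ij}~:~\{i,j\}\text{ is an edge of }G)\subseteq S.
\]
These ideals go back to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and, independently, to Ohtani \cite{O}. The survey \cite{JK} describes what is known about their Castelnuovo--Mumford regularity.

Apart from isolated vertices, only complete graphs give regularity~$2$, see \cite{SK}. The graphs which give regularity~$3$ were classified by Saeedi Madani and Kiani in \cite{SK3}. Their classification rests on the formula
\[
\reg(J_{G_1*G_2})=\max\{\reg(J_{G_1}),\reg(J_{G_2}),3\}
\]
for a non-complete join $G_1*G_2$, which first appeared in \cite{KS}. In \cite{SK3} they also proved it for the initial ideals with respect to any term order.

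The proof in \cite{SK3} uses that $J_G$ is radical and that its minimal primes are known. It treats disconnected factors first, by two Mayer--Vietoris sequences, and then reduces the general case to this one. A second argument shows that the sums and intersections involved commute with taking initial ideals. The recent bounds of Kiani, Saeedi Madani and Zhu \cite{KSZ} for generalized binomial edge ideals also go through the minimal primes. So do Kumar and Sarkar \cite[Section~4]{KuS}, who write $J_{G_1*G_2}$ as an intersection of three ideals, with no connectivity assumption, in order to compute its depth. Their decomposition is the closest relative of our argument that we know. Today the formula for initial ideals can also be deduced from the one for $J_G$, at the price of two substantial theorems: all initial ideals of $J_G$ are squarefree \cite{CDG}, and a squarefree initial ideal has the same regularity as the original ideal \cite{CV}.

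We use none of these results. Let $B$ be the complete bipartite graph formed by the edges between $G_1$ and $G_2$. The classical linear relations among the $f_{ij}$ give an exact sequence
\[
0\rightarrow J_B\rightarrow J_{G_1*G_2}\rightarrow J_{G_1}\oplus J_{G_2}\rightarrow 0,
\]
and it stays exact on passing to initial ideals, because its pieces involve disjoint sets of monomials. The kernel does not depend on the edges of $G_1$ and $G_2$. We may therefore bound its regularity by taking both graphs complete, and the formula follows.

Section~\ref{join} contains this proof. It includes proofs of the two known facts, on complete graphs and on induced paths, that it needs, so only textbook properties of regularity and Gr\"obner bases are quoted. In Section~\ref{reg=3} we derive the classification for regularity~$3$. In Section~\ref{further} we note two further uses of the sequence.

Throughout, vertex sets are nonempty, $K_t$ and $P_t$ are the complete graph and the path on $t$ vertices, and the zero module has regularity $-\infty$.

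\section{Regularity of the binomial edge ideal of a join}\label{join}

Let $G_1$ and $G_2$ be graphs on disjoint vertex sets $V_1$ and $V_2$ with $V_1\cup V_2=[n]$, and let $B$ be the complete bipartite graph with parts $V_1$ and $V_2$. The \emph{join} $G_1*G_2$ is the graph on $[n]$ whose edges are those of $G_1$, $G_2$ and $B$. Our goal is the following theorem.

\begin{Theorem}\label{reg-join}
\cite[Theorem~2.1]{SK3}
Suppose that $G_1$ and $G_2$ are not both complete. Then, for every term order $<$ on $S$,
\begin{enumerate}
\item[{\em(a)}] $\reg(J_{G_1*G_2})=\max\{\reg(J_{G_1}),\reg(J_{G_2}),3\}$;
\item[{\em(b)}] $\reg(\ini_<J_{G_1*G_2})=\max\{\reg(\ini_<J_{G_1}),\reg(\ini_<J_{G_2}),3\}$.
\end{enumerate}
\end{Theorem}

We prove both parts together. From now on, $I_H$ stands either for $J_H$, for all graphs $H$, or for $\ini_<J_H$, for all graphs $H$. It is an ideal of the polynomial ring in the variables indexed by the vertices of $H$. In particular, $I_{G_p}$ is an ideal of $S_p=\KK[x_i,y_i:i\in V_p]$ for $p=1,2$. Let $\pi_p\colon S\to S_p$ be the ring homomorphism which fixes $S_p$ and sends the other variables to zero. We regard $I_{G_p}$ as an $S$-module through $\pi_p$.

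We use three standard facts on finitely generated graded modules.

\begin{enumerate}
\item[(R1)] If $0\to M'\to M\to M''\to 0$ is exact, then by \cite[Corollary~20.19]{E}
\begin{align*}
\reg(M')&\leq\max\{\reg(M),\reg(M'')+1\},\\
\reg(M)&\leq\max\{\reg(M'),\reg(M'')\},\\
\reg(M'')&\leq\max\{\reg(M),\reg(M')-1\}.
\end{align*}
\item[(R2)] Every graded ideal $J$ satisfies $\reg(J)\leq\reg(\ini_<J)$, see \cite[Section~3.3]{HH}.
\item[(R3)] If $M_p$ is an $S_p$-module for $p=1,2$, then the tensor product of their minimal free resolutions is the minimal $S$-free resolution of $M_1\otimes_\KK M_2$. Hence $\reg(M_1\otimes_\KK M_2)=\reg(M_1)+\reg(M_2)$.
\end{enumerate}
Taking one factor in (R3) to be $\KK$, we see that $I_{G_p}$ has the same regularity over $S$ as over $S_p$. Taking one factor to be the polynomial ring itself, we see that the extended ideal $I_{G_p}S$ has this regularity too.

The following lemma is the key step. In it, $G_1$ and $G_2$ may both be complete.

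\begin{Lemma}\label{sequence}
There is an exact sequence of graded $S$-modules
\[
0\longrightarrow I_B\longrightarrow I_{G_1*G_2}\xrightarrow{\;(\pi_1,\pi_2)\;} I_{G_1}\oplus I_{G_2}\longrightarrow 0.
\]
\end{Lemma}

\begin{proof}
Let $G=G_1*G_2$. We claim that, as $\KK$-vector spaces,
\begin{equation}\label{split}
I_G=I_B\oplus I_{G_1}\oplus I_{G_2}.
\end{equation}
For $i,j\in V_p$ and $k\notin V_p$, the polynomials
\begin{equation}\label{relations}
x_kf_{ij}=x_jf_{ik}-x_if_{jk}\qquad\text{and}\qquad y_kf_{ij}=y_jf_{ik}-y_if_{jk}
\end{equation}
lie in $J_B$. So if $\{i,j\}$ is an edge of $G_p$ and $u$ is a monomial, then $uf_{ij}$ lies in $J_{G_p}$ when $u\in S_p$, and in $J_B$ otherwise. Hence $J_G=J_B+J_{G_1}+J_{G_2}$ as vector spaces.

Every monomial occurring in an element of $J_B$ involves variables of both $S_1$ and $S_2$. Every monomial occurring in an element of $J_{G_p}$ is a nonconstant monomial of $S_p$. Thus the three spaces involve disjoint sets of monomials. It follows that their sum is direct, and that the leading monomial of a nonzero element of $J_G$ is the leading monomial of one of its three components. An initial ideal is spanned over $\KK$ by the leading monomials of the nonzero elements of the ideal, so (\ref{split}) holds for both meanings of $I$.

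Finally, $\pi_p$ is the identity on $I_{G_p}$ and vanishes on the other two summands of (\ref{split}). So the $S$-linear map $(\pi_1,\pi_2)$ sends $I_G$ onto $I_{G_1}\oplus I_{G_2}$ with kernel $I_B$.
\end{proof}

The next two lemmas are known. For the first, see \cite[Theorem~2.1]{SK} and \cite{B}; we give the usual argument by standard monomials and linear quotients.

\begin{Lemma}\label{complete}
For every $n\geq 1$ we have $\reg(I_{K_n})\leq 2$.
\end{Lemma}

\begin{proof}
By (R2) it suffices to treat $\ini_<J_{K_n}$. Extend $<$ to Laurent monomials, and renumber the vertices so that $x_1/y_1>\cdots>x_n/y_n$. Then $\ini_<f_{ij}=x_iy_j$ for $i<j$. Let $L=(x_iy_j:i<j)$. A monomial outside $L$ has the form $y_{i_1}\cdots y_{i_a}x_{i_{a+1}}\cdots x_{i_d}$ with $i_1\leq\cdots\leq i_d$. The substitution $x_i\mapsto sz_i$, $y_i\mapsto z_i$ into new variables kills $J_{K_n}$ and sends distinct monomials of this form to distinct monomials. Hence every element of $J_{K_n}$ has remainder zero on division by the $f_{ij}$, and so $\ini_<J_{K_n}=L$.

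List the generators $x_iy_j$ of $L$ in the lexicographic order of the pairs $(i,j)$. The colon ideal of the earlier generators by $x_iy_j$ is
\[
(x_1,\ldots,x_{i-1},y_{i+1},\ldots,y_{j-1}).
\]
Thus $L$ has a filtration whose factors are of the form $(S/\mathfrak p)(-2)$, with $\mathfrak p$ generated by variables. Each factor has regularity~$2$, so $\reg(L)\leq 2$ by (R1).
\end{proof}

The second lemma, and the idea of its proof, are due to Matsuda and Murai \cite{MM}.

\begin{Lemma}\label{path}
If $G$ has an induced path on $t\geq 2$ vertices, then $\reg(I_G)\geq t$.
\end{Lemma}

\begin{proof}
By (R2) it suffices to treat $J_G$. Let the path $P$ be $1,2,\ldots,t$, and grade $S$ by $\deg x_i=\deg y_i=e_i\in\mathbb Z^n$. Since $P$ is induced, $J_G$ and $J_P$ agree in all degrees supported on $[t]$. In these degrees their Koszul complexes, and hence their Betti numbers, agree as well. So $\reg(J_G)\geq\reg(J_P)$. The $t-1$ quadrics generating $J_P$ form a regular sequence, as their lexicographic leading monomials $x_iy_{i+1}$ are pairwise coprime. Therefore $\reg(J_P)=t$.
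\end{proof}

\begin{proof}[Proof of Theorem~\ref{reg-join}]
First apply Lemma~\ref{sequence} to the complete graphs on $V_1$ and $V_2$, whose join is $K_n$. By Lemma~\ref{complete}, the middle and right terms have regularity at most~$2$. So (R1) gives
\begin{equation}\label{bipartite}
\reg(I_B)\leq 3.
\end{equation}
Now apply Lemma~\ref{sequence} to $G=G_1*G_2$, and put $r=\max\{\reg(I_{G_1}),\reg(I_{G_2})\}$. By (R1) and (\ref{bipartite}),
\[
\reg(I_G)\leq\max\{r,3\}\qquad\text{and}\qquad r\leq\max\{\reg(I_G),2\}.
\]
Two nonadjacent vertices of one factor and any vertex of the other induce a $P_3$, so $\reg(I_G)\geq 3$ by Lemma~\ref{path}. Hence $\reg(I_G)=\max\{r,3\}$.
\end{proof}

For $J_B$ itself, the bound (\ref{bipartite}) was first obtained by Schenzel and Zafar \cite{SZ}.

\section{Characterization of the graphs of regularity $3$}\label{reg=3}

We now turn to the classification. The graph theory in \cite{SK3} and \cite{KSZ} relies on a theorem about connected dominating sets. It is shorter to use the following classical result of Seinsche, for which we recall a standard argument. A graph is \emph{$P_4$-free} if it has no induced path on four vertices.

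\begin{Lemma}\label{cograph}
\cite{Se}
A connected $P_4$-free graph $G$ with at least two vertices is the join of two of its induced subgraphs.
\end{Lemma}

\begin{proof}
This is clear if $G$ is complete. Otherwise there is a set $T$ of vertices such that $G\setminus T$ has at least two components. Choose $T$ minimal under inclusion; it is nonempty because $G$ is connected. Let $v\in T$. By minimality, $v$ has a neighbor in every component of $G\setminus T$. Suppose that $v$ also has a non-neighbor in some component. Then that component has an edge $\{a,b\}$ with $v$ adjacent to $b$ but not to $a$. If $c$ is a neighbor of $v$ in another component, then $a,b,v,c$ is an induced path, a contradiction. So every vertex of $T$ is adjacent to every vertex outside $T$.
\end{proof}

Suppose that $G$ has components $H_1,\ldots,H_c$. Their ideals involve disjoint sets of variables, so $I_G=\sum_i I_{H_i}S$, where for initial ideals we use Buchberger's criterion. By (R3),
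\begin{equation}\label{additive}
\reg(S/I_G)=\sum_{i=1}^c\reg(S/I_{H_i}S).
\end{equation}
A connected non-complete graph has an induced $P_3$. So by Lemmas~\ref{complete} and~\ref{path}, the $i$-th summand is $0$ if $H_i$ is a single vertex, is $1$ if $H_i$ is a larger complete graph, and is at least $2$ otherwise.

\begin{Theorem}\label{reg 3}
\cite[Theorem~3.2]{SK3}
For a non-complete graph $G$ without isolated vertices, $\reg(J_G)=3$ holds exactly in the following two cases:
\begin{enumerate}
\item[{\em(a)}] $G$ is the disjoint union of $K_r$ and $K_s$, where $r,s\geq 2$;
\item[{\em(b)}] $G=G_1*G_2$, where $\reg(J_{G_1})\leq 3$ and $\reg(J_{G_2})\leq 3$.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $G$ is disconnected, then (b) is impossible, and the sum (\ref{additive}) equals $2$ exactly in case~(a). Let $G$ be connected. If (b) holds, then $\reg(J_G)=3$ by Theorem~\ref{reg-join}. Conversely, if $\reg(J_G)=3$, then $G$ is $P_4$-free by Lemma~\ref{path}. It is therefore a join by Lemma~\ref{cograph}, and Theorem~\ref{reg-join} gives~(b).
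\end{proof}

The same graphs are characterized by their initial ideals.

\begin{Corollary}\label{initial reg 3}
\cite[Corollary~3.3]{SK3}
For every graph $G$ and every term order $<$, the conditions $\reg(J_G)=3$ and $\reg(\ini_<J_G)=3$ are equivalent.
\end{Corollary}

\begin{proof}
By Lemma~\ref{path}, either condition forces $G$ to be $P_4$-free. For such graphs we show that $\reg(J_G)=\reg(\ini_<J_G)$, by induction on the number of vertices. For complete graphs this was noted above. If $G$ is disconnected, use (\ref{additive}) and the induction hypothesis. In the remaining case, use Lemma~\ref{cograph}, Theorem~\ref{reg-join} and the induction hypothesis.
\end{proof}

\section{Further remarks}\label{further}

Lemma~\ref{sequence} determines more than the regularity. Let $G=G_1*G_2$ and $n_p=|V_p|$, and let $j\geq 4$. By (\ref{bipartite}), both $\Tor_i^S(I_B,\KK)$ and $\Tor_{i-1}^S(I_B,\KK)$ vanish in degree $i+j$. The long exact sequence of $\Tor$, together with (R3), then gives
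\[
\beta^S_{i,i+j}(I_G)=\sum_{k\geq 0}\left[\binom{2n_2}{k}\beta^{S_1}_{i-k,i-k+j}(I_{G_1})+\binom{2n_1}{k}\beta^{S_2}_{i-k,i-k+j}(I_{G_2})\right].
\]
For $I_G=J_G$ and $n_1=1$, this is part of the formula of Kumar and Sarkar for cones \cite[Theorem~3.10]{KuS}.

\medskip
The method also applies to the generalized binomial edge ideal $J_{K_m,G}$. This ideal is generated by the $2$-minors of a generic $(m\times n)$-matrix $(x_{ai})$ whose two columns form an edge of $G$. Only (\ref{relations}) needs a replacement. For $i,j\in V_p$ and $k\notin V_p$, consider the determinant on columns $i,j,k$ and rows $a,b,c$, where rows may repeat. Expansion along column $i$ shows that it lies in $J_{K_m,B}$. Expansion along row $c$ then shows that
\[
x_{ck}(x_{ai}x_{bj}-x_{aj}x_{bi})\in J_{K_m,B}.
\]
So Lemma~\ref{sequence} holds for these ideals. Since $\reg(J_{K_m,K_t})\leq m$ for all $t$ by \cite[Proposition~3.3]{Ku}, applying the lemma twice as before yields
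\[
\reg(J_{K_m,G_1*G_2})\leq\max\{\reg(J_{K_m,G_1}),\reg(J_{K_m,G_2}),m+1\}.
\]
This is the upper bound of \cite[Theorem~2.7]{KSZ}.

\end{document}
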